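\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
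\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Characters and invariant random subgroups of elementary groups over noncommutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavi and Levit classified the characters of $\EL_n(R)$ when $R$ is a finitely generated commutative ring and $n\ge 3$ exceeds its stable rank. They left open the cases of noncommutative Noetherian rings and of free rings. We show that, for the same $n$, their classification holds over every countable Noetherian ring, and that every ergodic invariant random subgroup then has finite index in a normal subgroup. Over a free ring of rank $m\ge2$ both statements fail for every $n\ge3$. In fact $\EL_n(\Z\langle t_1,\dots,t_m\rangle)$ is acylindrically hyperbolic.
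\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims: to determine the characters of the elementary group $\EL_n(R)$ over a noncommutative Noetherian ring $R$, and to show that no description of the same kind holds over a free ring. Both cases were raised as open problems by Lavi and Levit \cite[\S1, Question (5)]{LL}. Our tools are Pontryagin duality, Cohn's theory of free algebras, the geometry of contracting elements, and two ideas from the work of Bowen, Grigorchuk and Kravchenko on characteristic random subgroups \cite{BGK}. We begin with the definitions.

Let $G$ be a countable group. A \emph{trace} on $G$ is a positive definite, conjugation-invariant function $\chi$ with $\chi(1)=1$, and a \emph{character} is an extreme trace. A trace is \emph{induced from a finite-dimensional representation} if it vanishes outside some subgroup and equals, on that subgroup, the normalized trace of a finite-dimensional unitary representation. An \emph{invariant random subgroup} (IRS) is a random subgroup whose law is conjugation-invariant. It is a \emph{characteristic random subgroup} (CRS) if its law is $\Aut(G)$-invariant, and it is \emph{continuous} if its law has no atoms.

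Rings are associative with $1$, ideals are two-sided unless we say otherwise, and Noetherian means left and right Noetherian. Throughout, $n\ge3$. The group $\EL_n(R)\le\GL_n(R)$ is generated by the elementary matrices $e_{ij}(r)$. For an ideal $J$, we write $\GL_n(R,J)$ for the kernel of reduction modulo $J$, and $\EL_n(R,J)$ for the normal closure of $\{e_{12}(r):r\in J\}$ in $\EL_n(R)$. We write $C(J)$ for the group of matrices in $\EL_n(R)$ whose image in $M_n(R/J)$ is central.

\begin{defn}
The \emph{level} of a character $\chi$ of $\EL_n(R)$ is the ideal $\{r\in R:\chi(e_{12}(r))=1\}$.
\end{defn}

Over commutative rings these groups are rigid. Every normal subgroup lies between $\EL_n(R,J)$ and $C(J)$ for some ideal $J$ \cite{Va,Pr}. Bekka classified the characters of $\SL_n(\Z)$ \cite{Be}. Lavi and Levit extended his theorem to finitely generated commutative rings, provided that $n$ exceeds the stable rank $\sr(R)$: every character is induced from a finite-dimensional representation of a subgroup determined by its level \cite{LL}. Mimura's superrigidity theorem \cite{Mi} shows that over such rings $\EL_n(R)$ has no acylindrically hyperbolic quotient.

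Less is known without commutativity. The \emph{noncommutative universal lattices} $\EL_n(\Z\langle t_1,\dots,t_m\rangle)$ still have property (T), by Ershov and Jaikin-Zapirain \cite{EJ}. On the other hand, Gerasimov constructed rings for which $\EL_n(R)$ is not normal in $\GL_n(R)$ \cite{Ge}.

We start with free rings.

\begin{thm}\label{thm:wild}
Let $n\ge3$, $m\ge2$ and $G=\EL_n(\Z\langle t_1,\dots,t_m\rangle)$. Then $G$ has
\begin{itemize}
\item[(a)] $2^{\aleph_0}$ nonabelian free normal subgroups, none of which contains a nontrivial elementary matrix;
\item[(b)] $2^{\aleph_0}$ continuous weakly mixing IRS's that are almost surely free, and an ergodic IRS that almost surely has infinite index in its normal closure;
\item[(c)] a character of level $0$ that is not induced from a finite-dimensional representation.
\end{itemize}
\end{thm}

Thus the normal subgroups and characters of $G$ are not controlled by the ideals of the ring. The reason is geometric.

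\begin{thm}\label{thm:ah}
Let $n\ge3$, $m\ge2$, and let $k$ be $\Z$ or a field. Then $\EL_n(k\langle t_1,\dots,t_m\rangle)$ is acylindrically hyperbolic.
\end{thm}

The passage from Theorem \ref{thm:ah} to Theorem \ref{thm:wild} is the first idea we take from \cite{BGK}: a Haar-random homomorphism defined on a free normal subgroup has a law that is invariant under the ambient group. The target group in \cite{BGK} is $\Z/p\Z$. We also need nonabelian targets, which give the positive definite functions studied in \cite{CMP}.

\begin{proof}[Proof of Theorem \ref{thm:wild}, assuming Theorem \ref{thm:ah}]
An acylindrically hyperbolic group has a nonabelian free normal subgroup $N$ \cite[\S8]{DGO}. By Adyan's theorem \cite{A}, $N$ has $2^{\aleph_0}$ characteristic subgroups (see \cite[\S2.3]{BGK}), and they are normal in $G$. A normal subgroup containing $e_{ij}(r)\ne1$ contains $\langle e_{12}(r),e_{13}(r)\rangle\cong\Z^2$, so it is not free. This proves (a). By \cite[Theorem 1.2]{BGK}, $N$ has $2^{\aleph_0}$ continuous $N$-weakly mixing CRS's. These are IRS's of $G$, which gives the first half of (b).

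Let $K=[N,N]$. By \cite[\S3.1]{BGK}, $K$ has a free basis $\cB$ that is permuted, with infinite orbits, by conjugation by some $g_0\in N$. For a compact metrizable group $Q$, let $h\in\Hom(K,Q)=Q^{\cB}$ be distributed according to the product of Haar measures. Its law is $\Aut(K)$-invariant. Indeed, a finite subset of any other basis extends to a basis of $\langle\cB_0\rangle$ for some finite $\cB_0\subset\cB$, and Nielsen moves preserve Haar measure on $Q^{\cB_0}$. Since $g_0$ acts as a Bernoulli shift, the law of $h$ is $G$-ergodic.

Take $Q=O(2)$. Then $\ker h$ is an ergodic IRS of $G$. Almost surely, a given $g_0$-orbit in $\cB$ contains elements $b,b'$ such that $h(b)$ is a reflection and $h(b')$ has infinite order. The normal closure of $\ker h$ contains $b^2$, hence $(b')^2$, but $\ker h$ contains no nontrivial power of $b'$. This completes (b).

Now take $Q=SU(2)$ and put $\psi(w)=\EE\,\frac12\tr h(w)$ for $w\in K$. Almost surely $h$ has dense image, so $\frac12\tr\circ h$ is a character of $K$. By ergodicity and the uniqueness of the decomposition of a trace into characters, $\psi$ is extreme among the $G$-invariant traces of $K$. Extend $\psi$ by zero to a trace $\varphi$ on $G$ and decompose $\varphi$ into characters. Almost every component restricts to $\psi$ on $K$. For $r\neq0$, the trace $\varphi$ vanishes on all nontrivial powers of $e_{12}(r)$, so the components with $\chi(e_{12}(r))=1$ form a null set. Hence $G$ has a character $\chi$ of level $0$ with $\chi|_K=\psi$.

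Let $z_1,z_2,\dots$ be the commutators of disjoint pairs of elements of $\cB$. Schur orthogonality gives $\EE\,h(z_i)=\frac14 I$, so $\chi(z_i)=\frac14$ and $\chi(z_i^{-1}z_j)=\frac1{16}$ for $i\ne j$. If $\chi$ were induced from a finite-dimensional representation $\theta$, then the $\theta(z_i)$ would be defined and would form an infinite uniformly separated subset of a compact group. This proves (c).
\end{proof}

\begin{remark}
By Theorem \ref{thm:ah} and \cite{BF}, these Kazhdan groups have an infinite-dimensional space of homogeneous quasimorphisms. We prove the theorem by finding a contracting axis in a space of norms, modelled on that of Goldman and Iwahori \cite{GI}. Similar strategies have been used for $\operatorname{Out}(F_n)$ \cite{AK} and for the tame automorphism group of affine $3$-space \cite{LP}.
\end{remark}

We turn to Noetherian rings, for which we need more notation. If $J$ is an ideal of such a ring, there is a largest ideal $J^*\supseteq J$ with $J^*/J$ finite. It is called the \emph{depth} of $J$ in \cite{LL}. We will assume that $G=\EL_n(R)$ satisfies the commutator formula
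\begin{equation}\tag{C}
[G,\;G\cap\GL_n(R,J)]\le\EL_n(R,J)\quad\text{for every ideal }J.
\end{equation}
By Bass \cite[Theorem 4.2]{Ba}, (C) holds whenever $n>\max\{\sr(R),2\}$, which is the standing hypothesis of \cite{LL}. It holds for all $n\ge3$ if $R$ is a Noetherian algebra over an infinite field \cite{Go}, if $R$ is module-finite over its center \cite{Va}, and trivially if $R$ is simple.

\begin{thm}\label{thm:noeth}
Let $R$ be a countable Noetherian ring and $G=\EL_n(R)$. Assume that $n>\max\{\sr(R),2\}$, or more generally that $n\ge3$ and \textup{(C)} holds.
\begin{itemize}
\item[(a)] For every ideal $J$, each irreducible unitary representation of $C(J^*)/\EL_n(R,J)$ is finite-dimensional and has a finite $G$-orbit. The average of the normalized traces over this orbit, extended by zero outside $C(J^*)$, is a character of $G$.
\item[(b)] Every character of $G$ has this form, with $J$ equal to its level.
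\end{itemize}
\end{thm}

\begin{cor}\label{cor:irs}
Under the same assumptions, for every ergodic IRS $H$ of $G$ there is a normal subgroup of $G$ that almost surely contains $H$ with finite index.
\end{cor}

For example, Theorem \ref{thm:noeth} applies for all $n\ge3$ to enveloping algebras of finite-dimensional rational Lie algebras and to rational group algebras of polycyclic groups. If $R$ is a countably infinite simple Noetherian ring, such as a Weyl algebra over $\Q$, it says that every nontrivial character of $\EL_n(R)$ vanishes outside the center.

The proof rests on the second idea from \cite{BGK}, which appears in their Theorem 4.1 and in their appendix: a random pair $(x,y)$ in a compact abelian group that is invariant under the transvection $(x,y)\mapsto(x+y,y)$ has translation-invariant conditional laws. This needs no commutativity of the coefficients, and it replaces the measure classification in \cite{LL}. We combine it with a vanishing lemma of Bekka \cite{Be} and a commutator computation of Preusser \cite{Pr}.

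\begin{remark}
We do not know whether (C) holds for every Noetherian ring when $3\le n\le\sr(R)$. Over free rings we show that the classification fails, but we do not describe all the characters.
\end{remark}

{\bf Organization.}
Section \ref{sec:prelim} collects the facts that we quote. Theorem \ref{thm:ah} is proved in \S\ref{sec:free}. In \S\ref{sec:random} we study the restriction of a character to root subgroups, and in \S\ref{sec:noeth} we prove Theorem \ref{thm:noeth} and Corollary \ref{cor:irs}. The last two sections do not depend on \S\ref{sec:free}.

\section{Preliminaries}\label{sec:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$ and $\T=\mathbb R/\Z$.

\subsection{Traces}

See \cite{BH} for the following. Every trace on a countable group $G$ is the barycenter of a unique probability measure on the characters. A trace $\chi$ can be written as $\tau\circ\pi$, where $\pi$ is a unitary representation and $\tau$ is a faithful normal tracial state on $\cM=\pi(G)''$. It is a character if and only if $\cM$ is a factor.

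For $S\le G$, let $P(S)\in\cM$ be the projection onto the $\pi(S)$-fixed vectors. It lies in the strongly closed convex hull of $\pi(S)$, and
\[
1-\tau\big(P(\langle S_1,\dots,S_l\rangle)\big)\le\sum_i\big(1-\tau(P(S_i))\big).
\]
If $\chi$ is a character and $S$ is normal, then $P(S)\in\{0,1\}$.

If $\pi(S)$ is abelian, the spectral theorem gives a projection-valued measure on $\Hom(S,\T)$. Composing it with $\tau$ gives the law of a random element $x$, which we call the \emph{random homomorphism of $S$}. This law is invariant under the normalizer of $S$, and $\PP(x|_{S'}=0)=\tau(P(S'))$ for $S'\le S$.

The next lemma is a form of Bekka's vanishing lemma \cite{Be}.

\begin{lem}\label{lem:bekka}
Let $r\mapsto u_r$ be a homomorphism from an additive group $R$ to $G$, and let $R_0\le R$ have infinite index. If $\chi(\sigma)\ne0$, then $\chi([u_r,\sigma])\ne0$ for some $r\notin R_0$.
\end{lem}
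\begin{proof}
Suppose not. Choose $r_1,r_2,\dots$ in distinct cosets of $R_0$ and put $\sigma_i=u_{r_i}\sigma u_{r_i}^{-1}$. Then $\chi(\sigma_i\sigma_j^{-1})=\chi([u_{r_i-r_j},\sigma])=0$ for $i\neq j$. So the $\pi(\sigma_i)$ are orthonormal in $L^2(\cM,\tau)$. Each has inner product $\chi(\sigma)$ with $1$, contrary to Bessel's inequality.
\end{proof}

\subsection{Elementary groups}

Recall that $[e_{ij}(r),e_{jl}(s)]=e_{il}(rs)$ for distinct $i,j,l$. In particular $\EL_n(R)$ is perfect. For an additive subgroup $S\le R$ put $X_{ij}(S)=\{e_{ij}(s):s\in S\}$. For fixed $S$, these groups are conjugate in $\EL_n(R)$ by signed permutation matrices.

\begin{lem}[{\cite[Lemma 8]{Va}}]\label{lem:gen}
For any ring $R$ and ideal $\fb$, the group $\EL_n(R,\fb)$ is generated by the matrices $e_{ji}(r)e_{ij}(b)e_{ji}(-r)$ with $i\neq j$, $r\in R$, $b\in\fb$. The group generated by all $X_{ij}(\fb)$ contains $\EL_n(R,\fb^2)$.
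\end{lem}

\subsection{Noetherian rings}\label{sec:rings}

Let $R$ be countable and Noetherian. We use three simple facts.
\begin{itemize}
\item $R$ has countably many one-sided ideals.
\item If $\fa,\fm$ are ideals and $R/\fm$ is finite, then $\fa/\fm\fa$ and $\fa/\fa\fm$ are finite, being finitely generated $R/\fm$-modules.
\item The ring $\bar R=R/J^*$ has no nonzero finite one-sided ideal. Indeed, $\bar Rc\bar R$ is a finite sum of right ideals $rc\bar R$, so it is finite if $c\bar R$ is, and then $c=0$. The left-hand case is symmetric.
\end{itemize}

\subsection{Contracting elements}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov hyperbolic space. We use the following criterion.

\begin{thm}[{\cite[Theorem H]{BBF}, \cite[Theorem 1.2]{Os}}]\label{thm:bbf}
Let $G$ be a group that is not virtually cyclic and acts by isometries on a connected graph. Suppose that $g\in G$ and a vertex $o$ satisfy the following.
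\begin{itemize}
\item[(i)] The map $j\mapsto g^jo$ is a quasi-isometric embedding of $\Z$.
\item[(ii)] The nearest-point projections to $\langle g\rangle o$ of the balls disjoint from $\langle g\rangle o$ have uniformly bounded diameter.
\item[(iii)] For every $D$ there is an $N$ such that only finitely many elements of $G$ move both $g^{-N}o$ and $g^No$ by at most $D$.
\end{itemize}
Then $G$ is acylindrically hyperbolic.
\end{thm}

\section{Elementary groups over free rings}\label{sec:free}

In this section $k$ is a field and $A=k\langle t_1,\dots,t_m\rangle$, with its usual degree and $\deg0=-\infty$. Integer coefficients will be handled by taking $k=\Q$. Consider the words
\[
c_i=t_1^2\,t_2^{\,i}\,t_1\,t_2^{\,n-i}\qquad(1\le i\le n-1).
\]
They are distinct and have the same length $\ell=n+3$. Hence, for all $a_i\in A$,
\begin{equation}\label{eq:deg}
\deg\sum_{i=1}^{n-1}c_ia_i=\deg\sum_{i=1}^{n-1}a_ic_i=\ell+\max_i\deg a_i.
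\end{equation}
Each of these words ends in $t_2$ and contains $t_1^2$ only at its start. So they do not \emph{overlap}: no proper nonempty suffix of one of them is a prefix of any of them.

Put $c_0=(-1)^n$, $c_n=1$, and $c_i=0$ for $i\notin[0,n]$. Define the right $A$-module
\[
M=\Big\{a\in A^{\Z}:\ \sum_{i=0}^nc_ia_{j+i}=0\text{ for all }j\in\Z\Big\}.
\]
Any $n$ consecutive terms of $a\in M$ can be prescribed freely, and they determine $a$. We identify $M$ with $A^n$ by $a\mapsto(a_0,\dots,a_{n-1})$, so that $\Aut(M)=\GL_n(A)$. Let $g$ be the shift, $(ga)_j=a_{j+1}$. Its matrix is the product of a signed permutation matrix of determinant $1$ and elementary matrices with entries $-c_1,\dots,-c_{n-1}$. So $g$ lies in the image of $\EL_n(\Z\langle t_1,\dots,t_m\rangle)$.

\begin{defn}
A \emph{frame} is a basis $v_1,\dots,v_n$ of $M$ together with integers $\omega_1,\dots,\omega_n$. Its \emph{norm} is the function
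\[
\nu\Big(\sum_i v_ir_i\Big)=\max_i(\omega_i+\deg r_i).
\]
For two such norms put $\dist(\nu,\nu')=\sup(\nu-\nu')+\sup(\nu'-\nu)$, with suprema over $M\setminus\{0\}$. Let $\cX$ be the graph whose vertices are the norms modulo additive constants, two vertices being adjacent if they are at distance $1$.
\end{defn}

If $\nu'$ comes from the frame $(v'_j,\omega'_j)$, then
\begin{equation}\label{eq:sup}
\sup(\nu-\nu')=\max_j\big(\nu(v'_j)-\omega'_j\big).
\end{equation}
So $\dist$ is an integer-valued metric on the vertices. It is invariant under the action $h\nu=\nu\circ h^{-1}$ of $\GL_n(A)$.

\begin{lem}\label{lem:path}
The graph $\cX$ is connected and its path metric is $\dist$.
\end{lem}
\begin{proof}
We first show that the maximum $\nu''$ of two norms $\nu,\nu'$ is a norm. Each of these three functions defines a graded right $A$-module, such as $\operatorname{gr}_\nu M=\bigoplus_d\{\nu\le d\}/\{\nu<d\}$. The modules $\operatorname{gr}_\nu M$ and $\operatorname{gr}_{\nu'}M$ are graded free of rank $n$, and $\operatorname{gr}_{\nu''}M$ embeds in their direct sum. Submodules of free $A$-modules are free \cite[Chapter 2]{Co}, and a projective graded $A$-module that is bounded below has a homogeneous basis. Lift a homogeneous basis of $\operatorname{gr}_{\nu''}M$ to elements $v_i\in M$. Then
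\[
\nu''\Big(\sum v_ir_i\Big)=\max_i\big(\nu''(v_i)+\deg r_i\big),
\]
so the $v_i$ are independent. They generate $M$ by induction on $\nu''$, which is bounded below on $M\setminus\{0\}$. There are $n$ of them because $A$ maps onto $k$.

Now let $\dist(\nu,\nu')=d$. After adding a constant, $0\le\nu'-\nu\le d$. The norms $\max(\nu,\nu'-d+i)$, for $0\le i\le d$, lead from $\nu$ to $\nu'$ in steps of length at most $1$. The reverse inequality is the triangle inequality.
\end{proof}

For $z\in A^\Z$ put $\nu_j(z)=\max_{j\le i<j+n}\deg z_i$. On $M$ this is a norm. Let $o_j$ be the corresponding vertex, so that $o_j=g^{-j}o_0$.

\begin{prop}\label{prop:contract}
The element $g$ and the vertex $o_0$ satisfy conditions (i) and (ii) of Theorem \ref{thm:bbf}.
\end{prop}

\begin{prop}\label{prop:wpd}
For every $D$ there are $N,N'$ such that each $h\in\GL_n(A)$ moving both $o_{-N}$ and $o_N$ by at most $D$ has the form $\lambda g^i$, with $\lambda\in k^\times$ and $|i|\le N'$.
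\end{prop}

We prove these propositions in the two subsections below. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:ah}]
The group $G$ in question is a subgroup of $\GL_n(A)$ containing $g$. It is not virtually cyclic, because its root subgroups are not finitely generated. Setting all $t_i$ equal to $0$ maps $G$ into $\SL_n(k)$, so a scalar $\lambda\in k^\times$ lying in $G$ satisfies $\lambda^n=1$. Hence Proposition \ref{prop:wpd} gives condition (iii). By Lemma \ref{lem:path} and Proposition \ref{prop:contract}, Theorem \ref{thm:bbf} applies.
\end{proof}

\subsection{Contraction}

From here on, $O(1)$ denotes a quantity bounded independently of the sequences, frames and indices under discussion. We need the left module
\[
M'=\Big\{b\in A^\Z:\ \sum_{i=0}^nb_{q-i}c_i=0\text{ for all }q\in\Z\Big\}.
\]
For $b\in M'$, $a\in M$ and $j\in\Z$, put
\begin{align}
\langle b,a\rangle&=\sum_{j\le p\le q<j+n}b_pc_{q-p}a_q\label{eq:pair1}\\
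&=-\sum_{j-n\le p<j\le q<j+n}b_pc_{q-p}a_q.\label{eq:pair2}
\end{align}
The two expressions agree by the defining relation of $M'$. They do not depend on $j$: in the sum over $j\le p\le q\le j+n$, the terms with $q=j+n$ add up to zero, and so do the terms with $p=j$. The matrix $(c_{q-p})$ in \eqref{eq:pair1} is triangular with diagonal $\pm1$. So the pairing identifies $M'$ with the dual of $M$.

Let $z$ be a nonzero element of $M$ or $M'$. Say that $z$ \emph{falls} at $j$ if $z_j$ has strictly larger degree than the other terms among $z_j,\dots,z_{j+n-1}$. Say that $z$ \emph{rises} at $j$ if $z_{j+n-1}$ has this property. The next lemma has no analogue over commutative rings when $n\ge3$.

\begin{lem}\label{lem:V}
There is an integer $\tp(z)$, the \emph{turning point}, such that $z$ falls at all $j<\tp(z)$ and rises at all $j>\tp(z)$. With $\hgt(z)=\nu_{\tp(z)}(z)$, we have
\[
\nu_j(z)=\hgt(z)+\ell\,|j-\tp(z)|+O(1)\qquad(j\in\Z).
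\]
\end{lem}
\begin{proof}
By the recurrence and \eqref{eq:deg},
\[
\deg\big(z_{j+n}+(-1)^nz_j\big)=\ell+\max_{j<i<j+n}\deg z_i.
\]
In particular $|\nu_{j+1}(z)-\nu_j(z)|\le\ell$. If $z$ does not fall at $j$, the maximum on the right is $\nu_j(z)$. Then $z$ rises at $j+1$ and $\nu_{j+1}(z)=\nu_j(z)+\ell$. Symmetrically, if $z$ does not rise at $j$, then it falls at $j-1$ and $\nu_{j-1}(z)=\nu_j(z)+\ell$.

A sequence cannot rise and fall at the same place. So the set of $j$ at which $z$ does not fall is closed under $j\mapsto j+1$. Since $\nu_j(z)\ge0$ for all $j$, this set is neither empty nor all of $\Z$. Let $\tp(z)$ be its least element. Then $j\mapsto\nu_j(z)$ has slope $\ell$ on $[\tp(z),\infty)$ and slope $-\ell$ on $(-\infty,\tp(z)-1]$.
\end{proof}

\begin{lem}\label{lem:pair}
For nonzero $a\in M$ and $b\in M'$,
\[
\deg\langle b,a\rangle\le\hgt(a)+\hgt(b)+\ell\,|\tp(a)-\tp(b)|+O(1).
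\]
If $|\tp(a)-\tp(b)|\ge n+2$, then $\langle b,a\rangle\ne0$ and equality holds up to $O(1)$.
\end{lem}
\begin{proof}
By \eqref{eq:pair1}, $\deg\langle b,a\rangle\le\nu_j(b)+\ell+\nu_j(a)$. Taking $j=\tp(a)$ and using Lemma \ref{lem:V} gives the inequality.

If $\tp(b)\ge\tp(a)+2$, take $j=\tp(a)+1$. Then $b$ falls and $a$ rises at $j$. So $b_jc_{n-1}a_{j+n-1}$ is the unique term of largest degree in \eqref{eq:pair1}, and $\deg\langle b,a\rangle=\nu_j(b)+\ell+\nu_j(a)$.

If $\tp(a)\ge\tp(b)+n+2$, take $j=\tp(a)-1$. Then $b$ rises at $j-n$ and $a$ falls at $j$. So $b_{j-1}c_1a_j$ is the unique term of largest degree in \eqref{eq:pair2}, and $\deg\langle b,a\rangle=\nu_{j-n}(b)+\ell+\nu_j(a)$. In both cases Lemma \ref{lem:V} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
Let $F=(v_i,\omega_i)$ be a frame with norm $\nu$, and let $\beta_1,\dots,\beta_n\in M'$ be the dual basis. Put
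\[
\tp(F)=\tp(v_1),\qquad\hgt(F)=\max_i\big(\hgt(\beta_i)+\omega_i\big)+\max_i\big(\hgt(v_i)-\omega_i\big).
\]
For $i\ne j$ we have $\langle\beta_i,v_j\rangle=0$, so $|\tp(\beta_i)-\tp(v_j)|\le n+1$ by Lemma \ref{lem:pair}. Because $n\ge3$, it follows that all the $\tp(v_i)$ and $\tp(\beta_i)$ lie within $3(n+1)$ of $\tp(F)$.

Let $F'=(v'_j,\omega'_j)$ be another frame, with norm $\nu'$. By \eqref{eq:sup},
\[
\sup(\nu-\nu')=\max_{i,j}\big(\omega_i+\deg\langle\beta_i,v'_j\rangle-\omega'_j\big).
\]
If $|\tp(F)-\tp(F')|\ge7(n+2)$, the equality case of Lemma \ref{lem:pair} applies to every term. Adding the same formula with $F$ and $F'$ exchanged, we obtain
\begin{equation}\label{eq:dist}
\dist(\nu,\nu')=\hgt(F)+\hgt(F')+2\ell\,|\tp(F)-\tp(F')|+O(1)
\end{equation}
for all such pairs of frames.

Fix a frame $F_0$ for $\nu_0$. Its translate $F_j=g^{-j}F_0$ is a frame for $\nu_j$, with $\tp(F_j)=\tp(F_0)+j$ and $\hgt(F_j)=\hgt(F_0)$. So \eqref{eq:dist} gives $\dist(o_i,o_j)=2\ell|i-j|+O(1)$, which is condition (i). It also gives
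\begin{equation}\label{eq:axis}
\dist(\nu,o_j)=\hgt(F)+2\ell\,|\tp(F)-j|+O(1).
\end{equation}
This holds first for $j$ far from $\tp(F)$, and then for every $j$, since changing $j$ by a bounded amount changes both sides by $O(1)$.

By \eqref{eq:axis}, the distance from $\nu$ to the orbit $\{o_j\}$ is $\hgt(F)+O(1)$, and every nearest point $o_j$ has $j=\tp(F)+O(1)$. In particular the heights of frames are bounded below. Suppose $\nu'$ lies in a ball about $\nu$ that misses the orbit. Then $\dist(\nu,\nu')\le\hgt(F)+O(1)$, so \eqref{eq:dist} forces $|\tp(F)-\tp(F')|=O(1)$. This is condition (ii). Allowing points in the interior of edges changes only the constants.
\end{proof}

\subsection{Discontinuity}

For $h\in\End(M)$ put $D_j(h)=\sup_{a\ne0}\big(\nu_j(ha)-\nu_j(a)\big)$. This is the largest degree of an entry of the matrix of $h$ in the coordinates $a_j,\dots,a_{j+n-1}$.

\begin{lem}\label{lem:central}
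If $\sup_jD_j(h)<\infty$, then $h\in k[g,g^{-1}]$.
\end{lem}
\begin{proof}
We may assume $h\ne0$. We work with $\Z\times\Z$ matrices over $A$ whose entries have bounded degree and vanish outside a band around the diagonal. They act on $A^\Z$. The degree of such a matrix is the largest degree of an entry. Let $S$ be the shift matrix, and put
\[
L=\sum_{i=0}^nc_iS^i,\qquad U=\sum_{i=1}^{n-1}c_iS^i.
\]
Then $M=\ker L$, and $U$ is the top homogeneous part of $L$.

Expressing $(ha)_j$ through $a_j,\dots,a_{j+n-1}$ shows that $h$ is the restriction to $M$ of such a matrix $T$. Choose $T$ of least possible degree $d\ge0$. As $c_0$ and $c_n$ are $\pm1$, row reduction gives $LT=T'L+T''$, where the $j$-th row of $T''$ is supported in $[j,j+n)$. Since $LT$ annihilates $M$, so does $T''$, and hence $T''=0$. By \eqref{eq:deg}, $\deg(T'L)=\deg T'+\ell$, so $\deg T'\le d$. The homogeneous parts $T_d,T'_d$ of degree $d$ therefore satisfy
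\begin{equation}\label{eq:top}
UT_d=T'_dU,
\end{equation}
and this matrix is nonzero by \eqref{eq:deg}.

Suppose $d\ge\ell$. Let $\partial:A\to A$ be the linear map that deletes the prefix $c_1$ from words beginning with $c_1$ and kills all other words. Applying it entrywise to \eqref{eq:top} gives $ST_d=(\partial T'_d)U$. Then $T-S^{-1}(\partial T'_d)L$ restricts to $h$ and has degree less than $d$, a contradiction.

Suppose $0<d<\ell$. A word occurring in \eqref{eq:top} has length $\ell+d$, and it both begins and ends with one of $c_1,\dots,c_{n-1}$. This is impossible, because these words do not overlap.

So $d=0$, and $T,T'$ have entries in $k$. Comparing the coefficients of $c_1$ and of $c_2$ in \eqref{eq:top} gives $STS^{-1}=T'=S^2TS^{-2}$. Hence $T$ commutes with $S$. Being a band matrix, it is a Laurent polynomial in $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wpd}]
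For invertible $h$ we have $D_j(h)\ge0$ and $\dist(o_j,ho_j)=D_j(h)+D_j(h^{-1})$. By Lemma \ref{lem:V}, for $|j|\le N$,
\[
\nu_j=\max\big(\nu_{-N}-\ell(N+j),\ \nu_N-\ell(N-j)\big)+O(1)
\]
on $M\setminus\{0\}$. Thus $D_j(h)\le\max(D_{-N}(h),D_N(h))+O(1)$. So there is a $D'$, independent of $N$, such that if $h$ moves $o_{\pm N}$ by at most $D$, then $h$ and $h^{-1}$ lie in
\[
V_N=\{f\in\End(M):D_j(f)\le D'\text{ for all }|j|\le N\}.
\]
The $V_N$ form a decreasing sequence of finite-dimensional $k$-vector spaces. Choose $N$ at which it has stabilized. Then $h,h^{-1}\in k[g,g^{-1}]$ by Lemma \ref{lem:central}.

For $a\ne0$, the numbers $\nu_0(g^ja)$ are eventually strictly increasing, so $g$ is transcendental over $k$. Therefore $h$ is a unit of a Laurent polynomial ring, that is, $h=\lambda g^i$. Finally $\dist(o_0,o_{-i})\le2D'$, which bounds $|i|$.
\end{proof}

\section{Random homomorphisms on root subgroups}\label{sec:random}

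For the rest of the paper, $R$ and $G=\EL_n(R)$ satisfy the assumptions of Theorem \ref{thm:noeth}. In this section $\chi=\tau\circ\pi$ is a character of level $J$. So $\pi$ is trivial on $\EL_n(R,J)$. By (C), and because $\cM$ is a factor,
\begin{equation}\label{eq:scalar}
\pi(\sigma)\text{ is a scalar whenever }\sigma\in G\text{ and }\sigma\equiv1\bmod J.
\end{equation}

The main step towards Theorem \ref{thm:noeth} passes from a single right ideal to the two-sided ideal that it generates.

\begin{prop}\label{prop:key}
If $c\in R$ and $P(X_{12}(cR))\ne0$, then $c\in J^*$.
\end{prop}

We prove it after three lemmas. The first is the transvection argument of \cite{BGK}.

\begin{lem}\label{lem:haar}
Let $Y$ be a compact metrizable abelian group and $\mathcal R$ a countable additive group of continuous endomorphisms of $Y$. Let $(x,y)\in Y^2$ be a random pair whose law is invariant under $(x,y)\mapsto(x+ry,y)$ for all $r\in\mathcal R$. Let $f:Y\to Y'$ be a continuous homomorphism of compact groups and $E\subset Y'$ a countable set. Then almost surely on the event $f(x)\in E$, the group $f(\mathcal Ry)$ is finite.
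\end{lem}
\begin{proof}
By uniqueness of disintegration, for almost every $y$ the conditional law of $x$ is invariant under translation by $\mathcal Ry$. So the conditional law of $f(x)$ is invariant under $f(\mathcal Ry)$. If this group is infinite, that law has no atoms and gives $E$ measure zero.
\end{proof}

Let $i,j,l$ be distinct, and let $(x,y)\in\Hom(R,\T)^2$ be the random homomorphism of $X_{il}(R)\times X_{jl}(R)$. We call it a \emph{column pair}. Conjugation by $e_{ji}(r)$ sends $e_{il}(a)$ to $e_{il}(a)e_{jl}(ra)$ and centralizes $X_{jl}(R)$. So Lemma \ref{lem:haar} applies with the endomorphisms $y\mapsto y(r\,\cdot)$. In the same way, it applies to the \emph{row pair} of $X_{li}(R)\times X_{lj}(R)$ with the endomorphisms $y\mapsto y(\cdot\,r)$.

For an ideal $\fa$, let $E(\fa)\subset\Hom(\fa,\T)$ be the set of homomorphisms that vanish on some ideal of $R$ of finite index in $\fa$. This set is countable.

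\begin{lem}\label{lem:atoms}
If the law of the random homomorphism of $X_{12}(\fa)$ has an atom, then it is concentrated on $E(\fa)$.
\end{lem}
\begin{proof}
Suppose $y\in\Hom(\fa,\T)$ and the group $\{y(r\,\cdot):r\in R\}$ is finite. Its common kernel $\fa_0$ is a left ideal of finite index in $\fa$. The annihilator $\fm$ of $\fa/\fa_0$ has finite index in $R$, and $y$ vanishes on $\fm\fa$. So $y\in E(\fa)$ by \S\ref{sec:rings}. The same holds if $\{y(\cdot\,r):r\in R\}$ is finite. Hence, by Lemma \ref{lem:haar}, for every row or column pair and every countable set $E$,
\begin{equation}\label{eq:imply}
x|_\fa\in E\ \Longrightarrow\ y|_\fa\in E(\fa)\qquad\text{almost surely.}
\end{equation}

Let $p_{ij}\in\cM$ be the spectral projection of $X_{ij}(\fa)$ for the set $E(\fa)$. Apply \eqref{eq:imply} with $E=E(\fa)$, in both orders. It shows that these projections agree along each row and each column. As $n\ge3$, they are all equal to one projection $p$. Since $p=p_{ij}$ commutes with $\pi(X_{ij}(R))$ for all $i\ne j$, it is central, so $p\in\{0,1\}$. If there is an atom, then \eqref{eq:imply}, with $E$ consisting of that atom, gives $p\ne0$.
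\end{proof}

\begin{lem}\label{lem:gap}
Let $\varepsilon=1/(15n^2)$. If $\fb$ is an ideal with $\tau(P(X_{12}(\fb)))>1-\varepsilon$, then $\fb\subseteq J$.
\end{lem}
\begin{proof}
The $n(n-1)$ groups $X_{ij}(\fb)$ have a common nonzero fixed vector. By Lemma \ref{lem:gen} it is fixed by the normal subgroup $\EL_n(R,\fb^2)$. So $\fb^2\subseteq J$.

It follows that $\sigma\mapsto\sigma-1$ is additive modulo $J$ on $\EL_n(R,\fb)$. By \eqref{eq:scalar}, $\pi$ sends the commutator of any two elements of this group to a scalar. If both are conjugates of elements of $X_{12}(\fb)$, they have a common nonzero fixed vector, so the scalar is $1$. Hence $\pi(\EL_n(R,\fb))$ is abelian. Let $\zeta$ be the random homomorphism of $\EL_n(R,\fb)$.

Fix $i\ne j$ and put $u(r,b)=e_{ji}(r)e_{ij}(b)e_{ji}(-r)$ for $r\in R$ and $b\in\fb$. The nonzero entries of $u(r,b)-1$ are among $b,\ rb,\ -br,\ -rbr$. So by \eqref{eq:scalar}, every third multiplicative difference of $r\mapsto\pi(u(r,b))$ is a scalar. This scalar does not depend on $r$, since changing $r$ amounts to a conjugation. Thus all fourth differences are trivial.

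Define a random function $f:R\to\Hom(\fb,\T)$ by $f(r)(b)=\zeta(u(r,b))$. Since $u(r,\fb)$ is conjugate to $X_{12}(\fb)$, we have $\PP(f(r)\ne0)<\varepsilon$ for every $r$. Almost surely,
\[
\sum_{I\subseteq\{1,2,3,4\}}(-1)^{|I|}f(r+s_I)=0\quad\text{for all }r,s_1,\dots,s_4\in R,\qquad\text{where }s_I=\sum_{l\in I}s_l.
\]
Choose $s_1,\dots,s_4$ independently and uniformly from the $N$-th set of a F{\o}lner sequence of $(R,+)$, and write $\PP_N$ for this choice. If $f(r)\ne0$ for some $r$, then $f(r+s_I)\ne0$ for one of the $15$ nonempty sets $I$. For such $I$, the total variation distance between the laws of $r+s_I$ and $s_I$ tends to $0$. So whenever $f\not\equiv0$,
\[
\liminf_{N\to\infty}\sum_{I\ne\emptyset}\PP_N\big(f(s_I)\ne0\big)\ge1.
\]
Integrating over $\zeta$ and using Fatou's lemma gives $\PP(f\not\equiv0)\le15\varepsilon$.

Now sum over the pairs $(i,j)$ and use Lemma \ref{lem:gen}. We get $\PP(\zeta\ne0)\le15n(n-1)\varepsilon<1$. Hence $P(\EL_n(R,\fb))$ is nonzero, and so it equals $1$.
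\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $\fr=cR$ and $\fa=RcR$, and let $(x,y)$ be a column pair. With positive probability $x|_\fr=0$. By Lemma \ref{lem:haar}, the group $\{y(r\,\cdot)|_\fr:r\in R\}$ is then almost surely finite. In that case the additive groups
\[
R_0=\{r\in R:y(r\fr)=0\},\qquad\fr_0=\{a\in\fr:y(Ra)=0\}
\]
have finite index in $R$ and $\fr$ respectively, and $y$ vanishes on $R_0\fr+R\fr_0$. This subgroup has finite index in $\fa$, because the quotient is an image of $(R/R_0)\otimes_\Z(\fr/\fr_0)$. It is the sum of a right ideal and a left ideal, so there are only countably many possibilities for it. Therefore the law of $y|_\fa$ has an atom.

By Lemma \ref{lem:atoms}, this law is concentrated on $E(\fa)$. Choose a finite subset of $E(\fa)$ of measure greater than $1-\varepsilon$. Its elements all vanish on one ideal $\fb$ of finite index in $\fa$. Lemma \ref{lem:gap} gives $\fb\subseteq J$. So $(\fa+J)/J$ is finite and $c\in J^*$.
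\end{proof}

\section{Elementary groups over Noetherian rings}\label{sec:noeth}

Two more lemmas are needed before we can prove Theorem \ref{thm:noeth}.

\begin{lem}\label{lem:finite}
For every ideal $J$, the group $C(J)/\EL_n(R,J)$ is central in $G/\EL_n(R,J)$, and $C(J)$ has finite index in $C(J^*)$.
\end{lem}
\begin{proof}
Let $\sigma\in C(J)$. The commutators $[\sigma,h]$, $h\in G$, lie in $G\cap\GL_n(R,J)$, which is central modulo $\EL_n(R,J)$ by (C). So modulo $\EL_n(R,J)$, the map $h\mapsto[\sigma,h]$ is a homomorphism from the perfect group $G$ to an abelian group. It is therefore trivial.

Let $\Lambda=M_n(R/J)$. The ideal $\Phi=M_n(J^*/J)$ is finite, so its two-sided annihilator $\fm$ has finite index in $\Lambda$, and so does $\fm^2$. For $\sigma\in C(J^*)$, the additive map $\delta(z)=\sigma z\sigma^{-1}-z$ sends $\Lambda$ into $\Phi$ and $\fm$ into $\fm\cap\Phi$. Hence $\delta(\fm^2)=0$, and there are finitely many possibilities for $\delta$. So the conjugation action of $C(J^*)$ on $\Lambda$ has finite image. Its kernel is $C(J)$.
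\end{proof}

The double commutator in the next proof is taken from \cite[\S4]{Pr}. There $R$ is commutative and $(a,b)=(-\sigma_{23},\sigma_{22})$.

\begin{lem}\label{lem:relation}
Let $\chi$ be a character of level $J$ and suppose $\chi(\sigma)\ne0$. If $a,b\in R$ and $\sigma_{22}a+\sigma_{23}b\in J^*$, then $a\in J^*$.
\end{lem}
\begin{proof}
Assume first that $\sigma_{22}a+\sigma_{23}b\in J$, and suppose that $a\notin J^*$. By \S\ref{sec:rings}, the group $\{r:ar\in J^*\}$ has infinite index in $R$. Apply Lemma \ref{lem:bekka} to $u_r=e_{21}(ar)e_{31}(br)$, and replace $(a,b)$ by a suitable $(ar,br)$. We may thus assume that $u=e_{21}(a)e_{31}(b)$ satisfies $\chi([u,\sigma])\ne0$. Write $[u,\sigma]=u\xi$ with $\xi=\sigma u^{-1}\sigma^{-1}$. By the relation between $a$ and $b$, the second row of $\xi$ is congruent modulo $J$ to that of the identity matrix.

The group $\{s:sa\in J^*\}$ also has infinite index. By Lemma \ref{lem:bekka} again, there is $v=e_{32}(s)$ with $c:=sa\notin J^*$ and $\chi([v,u\xi])\ne0$. We have
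\[
u^{-1}[v,u\xi]u=[u^{-1},v]\,[v,\xi]=e_{31}(c)\,[v,\xi].
\]
Modulo $J$, the matrix $\xi$ normalizes the abelian group $W=\prod_{i\ne2}X_{i2}(R)$, which contains $v$. So $[v,\xi]$ is congruent modulo $J$ to some $w\in W$. By \eqref{eq:scalar}, $\chi(e_{31}(c)w)\ne0$.

For every $r\in R$,
\[
e_{12}(-r)\,e_{31}(c)w\,e_{12}(r)=e_{32}(cr)\,e_{31}(c)w.
\]
Passing to the closed convex hull of $\pi(X_{32}(cR))$, we get
\[
\tau\big(P(X_{32}(cR))\,\pi(e_{31}(c)w)\big)=\chi(e_{31}(c)w)\ne0.
\]
Proposition \ref{prop:key} now gives $c\in J^*$, a contradiction.

In general, the ideal $\{r:J^*r\subseteq J\}$ has finite index in $R$. For each $r$ in it, the first case applied to $(ar,br)$ gives $ar\in J^*$. So the image of $aR$ in $R/J^*$ is finite, and $a\in J^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
We start with (b). Let $\chi=\tau\circ\pi$ be a character of level $J$ and suppose $\chi(\sigma)\ne0$. We work in $\bar R=R/J^*$. As $\bar R$ is right Noetherian, there are $d\ge1$ and $b_i\in\bar R$ with
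\[
\sigma_{22}^{\,d}\sigma_{23}+\sum_{i=0}^{d-1}\sigma_{22}^{\,i}\sigma_{23}b_i=0.
\]
Lemma \ref{lem:relation} allows us to delete the term with $i=0$ and cancel one factor $\sigma_{22}$ on the left. Doing so $d$ times gives $\sigma_{23}=0$ in $\bar R$. The same holds for every conjugate of $\sigma$. Using signed permutation matrices, we see that every conjugate of $\sigma$ is diagonal modulo $J^*$. Conjugating by $e_{ij}(r)$ then gives $r\sigma_{jj}=\sigma_{ii}r$ in $\bar R$ for all $r$ and all $i\ne j$. Hence $\sigma\in C(J^*)$.

By Lemma \ref{lem:finite}, $\pi(C(J))$ consists of scalars and $\pi(C(J^*))$ spans a finite-dimensional $*$-algebra. Since $\cM$ is a factor, $G$ permutes the minimal central projections of this algebra transitively. So on $C(J^*)$, the character $\chi$ is the average of the normalized traces over one $G$-orbit of irreducible representations. This proves (b).

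For (a), Lemma \ref{lem:finite} shows that an irreducible representation of $C(J^*)/\EL_n(R,J)$ is scalar on the finite-index subgroup $C(J)/\EL_n(R,J)$. So it is finite-dimensional. Only finitely many irreducible representations have the same scalars there, and $G$ permutes them. Let $\varphi$ be the average over the orbit, extended by zero, and decompose $\varphi$ into characters of $G$.

The restriction of $\varphi$ to $C(J^*)$ is extreme among $G$-invariant traces, so almost every component has this same restriction. In particular its level $J'$ contains $J$. If $J'\not\subseteq J^*$, then $\varphi|_{X_{12}(J')}$ is supported on a subgroup of infinite index. So $P(X_{12}(J'))=0$ in the representation attached to $\varphi$, and the components of level $J'$ form a null set. There are countably many ideals, so almost every component has $J\subseteq J'\subseteq J^*$. By (b) it vanishes outside $C(J^*)$, and so it equals $\varphi$.
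\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:irs}]
Call an ideal $J$ \emph{small} if $\EL_n(R,J)$ has finite orbits on $G/H$ with positive probability. By ergodicity this then holds almost surely. Since $\EL_n(R,J+J')=\EL_n(R,J)\EL_n(R,J')$, the sum of two small ideals is small. So there is a largest small ideal $\fa$.

The trace $\varphi(\sigma)=\PP(\sigma\in H)$ is a matrix coefficient of the direct integral of the representations $\ell^2(G/H)$. Decompose it into characters. If the components of level $J$ have positive measure, then this direct integral has a nonzero $\EL_n(R,J)$-fixed vector. So $J$ is small, and $J^*\subseteq\fa^*$. By Theorem \ref{thm:noeth}, $\varphi$ vanishes outside $C(\fa^*)$. That is, $H\le C(\fa^*)$ almost surely.

By Lemma \ref{lem:finite}, the group $N_0=(H\cap C(\fa))\EL_n(R,\fa)$ is normal in $G$. So it is unchanged when $H$ is conjugated, and it is almost surely constant. The same lemma shows that $HN_0/N_0$ is finite. The group $G/N_0$ has countably many finite subgroups, so by ergodicity $HN_0/N_0$ almost surely lies in one finite conjugacy class of them. A finite conjugation-invariant set of torsion elements generates a finite group (Dietzmann's lemma). So this class generates a finite normal subgroup $N/N_0$. Finally, $H$ has finite index in $HN_0=H\EL_n(R,\fa)$ because $\fa$ is small. Hence it has finite index in $N$.
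\end{proof}

\end{document}
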